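\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\ca}{c_\alpha}
\newcommand{\sa}{s_\alpha}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp stability bounds for the circular motion of charged particles in magnetized conformastatic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circular orbits of charged test particles, equatorial or not, and their two oscillation frequencies are obtained for the magnetized conformastatic space-time of an arbitrary axially symmetric harmonic function. We then consider all positive sources of total mass $M$ on a segment of the axis, which include any number of extreme black holes. We prove that a circle is a stable orbit for every such source if and only if it lies farther than $3M$ from the segment and sees it under an angle smaller than $\arccos(1/3)$. For arbitrary positive axially symmetric sources in a ball of radius $a\le M/8$, the optimal radius beyond which all orbits are stable is $3M+a$. The collinear result extends to the non-extreme Weyl solutions. We also obtain a sum rule for the frequencies that is independent of the source, and sharp bounds on the perihelion advance.
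\end{abstract}

\section{Charged particles in the magnetized conformastatic solutions}
\label{sec:intro}

Every axially symmetric harmonic function $u(r,z)>-1$ generates a solution of the Einstein-Maxwell equations, the magnetic version of the Majumdar-Papapetrou solution \cite{MP,GC}. Its line element and magnetic potential are given by\footnote{We set $G=c=1$. Distances, angles, gradients and Hessians are Euclidean ones in the coordinates $(r,z,\varphi)$. A \emph{circle} is a curve of constant $r>0$ and constant $z$. The function $U$ of Ref.~\cite{GC} is $-u$.}
\begin{gather}
dS^2=-H^{-2}dt^2+H^2(dr^2+dz^2+r^2d\varphi^2),\qquad H=1+u,\label{metric}\\
u_{,rr}+\frac{u_{,r}}{r}+u_{,zz}=0,\qquad A_{\varphi,r}=-r\,u_{,z},\qquad A_{\varphi,z}=r\,u_{,r}.\label{field}
\end{gather}
Positive point sources of $u$ are extreme black holes \cite{HH}.

A particle with charge-to-mass ratio $q$ has the Lagrangian $\frac12 g_{\alpha\beta}\dot x^\alpha\dot x^\beta+qA_\varphi\dot\varphi$ and the constants of motion $E=H^{-2}\dot t$ and $L=H^2r^2\dot\varphi+qA_\varphi$. We normalize $g_{\alpha\beta}\dot x^\alpha\dot x^\beta=-\Sigma$, with $\Sigma=1$ for massive particles and $\Sigma=q=0$ for light. After multiplication by $H^2$, the Hamiltonian constraint reads
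\begin{equation}
\tfrac12(p_r^2+p_z^2)+\Phi=0,\qquad
\Phi=\frac{(L-qA_\varphi)^2}{2r^2}-\frac{P^2}{2},\qquad
P(u)^2=H^2(E^2H^2-\Sigma).\label{ham}
\end{equation}
Define the parameter $s$ by $dx^\alpha/ds=H^2\dot x^\alpha$. Then the point $(r,z)$ obeys Newton's equation in the potential $\Phi$, and $d\varphi/ds=(L-qA_\varphi)/r^2$.

Guti\'errez-Pi\~neres and Capistrano \cite{GC}, and later the same authors with Quevedo \cite{GCQ}, studied this system on the plane $z=0$. For one point source they placed the last stable circular orbit at $r=3M$, whatever the charge. They also reported positions of rest and gave a perihelion formula. The spatial motion around one source takes place on cones \cite{GK}, and Russo \cite{Russo} determined its displaced circular orbits and their stability. For two black holes, circular geodesics were studied in Refs.~\cite{Wunsch,NI1,NI2}, stable light rings in Ref.~\cite{DS}, and charged orbits of the electric solution in Ref.~\cite{RZ}. Nakashi and Igata \cite{NI1,NI2} showed that the stable sequences split and disappear as the masses and the separation vary. For equal masses at $z=\pm a$, the equatorial geodesics with $r<\sqrt2\,a$ are unstable. For general sources there are frequency sum rules for equatorial geodesics \cite{VKA} and periapsis formulas for equatorial charged orbits \cite{peri}. We know of no earlier sharp stability bound that is uniform in the source.

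In this work we obtain such bounds, without any restriction to a plane. The main one, Result~\ref{main}, gives the exact region in which circular motion is stable for all positive sources on a segment and all charges. The radii $3M$ and $\sqrt2\,a$ of the one-hole and two-hole problems are special cases of its two boundaries. We then treat rings, disks and non-extreme sources, and finally the perihelion advance.

\section{Circular motion for an arbitrary harmonic function}
\label{sec:circ}

A trajectory has constant $r$ and $z$ when $\Phi=0$ and $\nabla\Phi=0$. For a particle at rest we have $L=qA_\varphi$ and $EH=1$, so that $\nabla\Phi=-H\nabla u$. Rest is therefore possible only at critical points of $u$, and a point source has none. The rest radii of Refs.~\cite{GC,GCQ} were obtained from the gauge-dependent condition $L=0$, which does not imply $\dot\varphi=0$. They do not indicate a repulsive force.

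From now on let $\dot\varphi>0$; the opposite sense corresponds to $q\to-q$. We factorize
\[
\Phi=\frac{(L-\Lambda)(L-qA_\varphi+rP)}{2r^2},\qquad \Lambda\equiv rP(u)+qA_\varphi .
\]
On a circular orbit the second factor of the numerator equals $2rP>0$. Circular orbits are thus the solutions of $\Lambda=L$ and $\nabla\Lambda=0$, and they have $d\varphi/ds=P/r$. A small displacement $\boldsymbol\zeta$ of $(r,z)$ at fixed $E$ and $L$ satisfies
\begin{equation}
\frac{d^2\boldsymbol\zeta}{d\varphi^2}=-K\boldsymbol\zeta,\qquad K=-\frac rP\operatorname{Hess}\Lambda .\label{lin}
\end{equation}
We call the orbit \emph{stable} if $K$ is positive definite. This implies nonlinear orbital stability. Indeed, $\Phi$ is then positive on any small loop around $(r,z)$, it remains so under small changes of $E$ and $L$, and by (\ref{ham}) no nearby trajectory crosses the loop. A negative eigenvalue of $K$ gives exponential instability.

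Let $J$ be the rotation by $\pi/2$ that takes $\ee_r$ to $\ee_z$. By (\ref{field}) we have $\nabla A_\varphi=rJ\nabla u$, and hence
\begin{equation}
\nabla\Lambda=P\,\ee_r+r(P'+qJ)\nabla u ,\label{grad}
\end{equation}
where the prime denotes $d/du$. In particular $\nabla u\ne0$ on a circular orbit. We write
\[
\nabla u=-B\,\ee_1,\quad B>0,\qquad \ee_1=\ca\ee_r+\sa\ee_z,\qquad \ee_2=J\ee_1,
\]
with $\ca=\cos\alpha$ and $\sa=\sin\alpha$. Since $\ee_r=\ca\ee_1-\sa\ee_2$, the condition $\nabla\Lambda=0$ becomes
\begin{equation}
rBP'=P\ca,\qquad rBq=-P\sa .\label{eq}
\end{equation}
As $P'>0$, we need $\ca>0$, that is, $u_{,r}<0$. Let $v$ be the speed relative to static observers, so that $EH=(1-v^2)^{-1/2}$ and $HP'/P=1+v^{-2}$, and put
\[
u_*\equiv\frac{rB}{\ca},\qquad \chi\equiv\frac{u_*}{H}.
\]
Solving (\ref{eq}), we find that a circle is a time-like orbit if and only if $u_{,r}<0$ and $\chi<1/2$. It is so for exactly one speed, energy and charge,
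\begin{equation}
v^2=\frac{\chi}{1-\chi},\qquad E=\frac1H\sqrt{\frac{1-\chi}{1-2\chi}},\qquad
q=-\frac{\tan\alpha}{\sqrt{\chi(1-2\chi)}}.\label{orbit}
\end{equation}
Light rings are the circles with $\alpha=0$ and $\chi=1/2$. Notice that $q\neq0$ requires $u_{,z}\ne0$, so a charged circular orbit never lies in a mirror plane of $u$. Moreover $8\tan^2\alpha\le q^2$, which extends the bound on the tilt found in Ref.~\cite{Russo} to every harmonic function.

To compute $K$ we differentiate (\ref{grad}) along a constant vector $\mathbf b$ and use (\ref{eq}). This gives
\begin{equation}
K\mathbf b=(\ca b_1+b_r)\,\ee_r+\lambda b_1\ee_1-\frac rB(\ca-\sa J)(\operatorname{Hess}u)\,\mathbf b,
\qquad \lambda\equiv-\ca^2\,\frac{PP''}{P'^2}.\label{Kb}
\end{equation}
Let $u_{ij}$ be the components of $\operatorname{Hess}u$ in the basis $\ee_1,\ee_2$, and define
\begin{equation}
X=\frac rB\Big(u_{22}-\frac{u_{,r}}r\Big),\qquad Y=\frac rB\,u_{12},\qquad Z=e^{-i\alpha}(X-iY).\label{Z}
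\end{equation}
Then $ru_{22}/B=X-\ca$, and Laplace's equation gives $ru_{11}/B=2\ca-X$. Taking $\mathbf b=\ee_1$ and $\mathbf b=\ee_2$ in (\ref{Kb}), we obtain the matrix $K$ and its eigenvalues,
\begin{equation}
K=\begin{pmatrix}\lambda+\re Z&\im Z\\ \im Z&1-\re Z\end{pmatrix},\qquad
\kappa_\pm=\frac{1+\lambda}2\pm\Big|Z-\frac{1-\lambda}2\Big| .\label{K}
\end{equation}
Equations (\ref{eq}) and (\ref{Kb})--(\ref{K}) hold for any positive increasing function $P(u)$, a fact that we use in Sec.~\ref{sec:other}. For the function in (\ref{ham}) one has $PP''/P'^2=(3v^2-1)/(1+v^2)^2$, and (\ref{orbit}) yields
\begin{equation}
\lambda=\ca^2(1-\chi)(1-4\chi)=\frac{1-3v^2}{(1+v^2)^2+q^2v^2(1-v^2)},\qquad -\tfrac12\le\lambda<1 .\label{lambda}
\end{equation}
We have thus proved the following statement.

\begin{result}\label{local}
For every harmonic function $u$, the frequencies of a circular orbit satisfy $\kappa_++\kappa_-=1+\lambda$, where $\lambda$ depends only on the speed and the charge of the particle. The orbit is stable if and only if $Z$ lies in the open disk with diameter $(-\lambda,1)$.
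\end{result}

Since the trace of $K$ is positive, at most one mode is unstable. A Newtonian counterpart of this last fact appears in Ref.~\cite{MHP}.

\section{Stable circular motion in the field of collinear sources}
\label{sec:col}

Let $\mu$ be any positive measure of total mass $M$ on the segment $|w|\le a$ of the axis, and let
\begin{equation}
u=\int\frac{d\mu(w)}{R},\qquad R^2=r^2+(z-w)^2 .\label{source}
\end{equation}
For a given circle, we denote by $d$ its distance to the segment and by $\Theta$ the angle that the segment subtends at any of its points. We shall control $\lambda$ through $d$, and $Z$ through
\[
\sigma\equiv3\sin^2(\Theta/2)=\tfrac32(1-\cos\Theta).
\]

Define
\begin{equation}
I=\int\frac{d\mu}{R^3},\qquad \bar z=\frac1I\int\frac{w\,d\mu}{R^3},\qquad \xi=\bar z-w,
\qquad\text{so that}\qquad\int\frac{\xi\,d\mu}{R^3}=0 .\label{mean}
\end{equation}
Then $\nabla u=-I\,(r,z-\bar z)$, and $u_{,r}<0$ on every circle. Writing $(r,z-\bar z)=D\,\ee_1$, we have $B=ID$, $r=D\ca$ and $u_*=ID^2$. The vector from the source point $w$ to the particle is $(D+\sa\xi)\ee_1+\ca\xi\,\ee_2$, and therefore
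\begin{equation}
R^2=D^2+2D\sa\xi+\xi^2 .\label{R2}
\end{equation}
Integration of (\ref{R2}) against $R^{-3}d\mu$ gives
\begin{equation}
u_*=u-\int\frac{\xi^2\,d\mu}{R^3}.\label{ustar}
\end{equation}
Hence $\chi\le u/(1+u)$. By (\ref{orbit}), every circle with $u<1$ is a time-like orbit, and every circular orbit obeys
\begin{equation}
v^2\le u\le M/d .\label{speed}
\end{equation}
The first inequality is an equality only for a single point source.

We turn to $Z$. Differentiating (\ref{source}) twice, we find
\[
X=\frac{3\ca^3}{I}\int\frac{\xi^2\,d\mu}{R^5},\qquad
Y=\frac{3\ca^2}{I}\int\frac{\xi(D+\sa\xi)\,d\mu}{R^5}
=-\frac{3\ca^2}{I}\int\Big(\sa+\frac\xi D\Big)\frac{\xi^2\,d\mu}{R^5}.
\]
The last equality follows by integrating (\ref{R2}) against $\xi R^{-5}d\mu$ and using (\ref{mean}). Substitution in (\ref{Z}) gives
\begin{equation}
\re Z=\frac{3\ca^2}{I}\int\Big(1+\frac{\sa\xi}D\Big)\frac{\xi^2\,d\mu}{R^5},\qquad
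\im Z=\frac{3\ca^3}{ID}\int\frac{\xi^3\,d\mu}{R^5}.\label{moments}
\end{equation}
Let $\delta$ be the angle from $\ee_1$ to the line of sight, so that $Re^{i\delta}=D+\sa\xi+i\ca\xi$. In terms of $\delta$, Eqs.~(\ref{mean}) and (\ref{moments}) read
\begin{equation}
B=\int e^{i\delta}\,\frac{d\mu}{R^2},\qquad Z=\frac3B\int\sin^2\!\delta\;e^{i\delta}\,\frac{d\mu}{R^2}.\label{angles}
\end{equation}
The tilt $\alpha$ has dropped out. This is why the bounds below are uniform in the charge.

We claim that $Z$ lies in the closed disk with diameter $[0,\sigma]$,
\begin{equation}
\Big|Z-\frac\sigma2\Big|\le\frac\sigma2\qquad\text{whenever }\Theta\le\frac\pi2 .\label{disk}
\end{equation}
For a point source $Z=0$. Otherwise $\delta$ takes both signs on the support of $\mu$ and ranges within an interval of length $\Theta$, so $|\delta|<\pi/2$ there. By (\ref{angles}), $\cos\delta\,d\mu/(BR^2)$ is a probability measure. With respect to it, $T=\tan\delta$ satisfies
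\[
\langle T\rangle=0,\qquad Z=3\Big\langle\frac{T^2}{1-iT}\Big\rangle .
\]
Any distribution $p$ with zero mean is a mixture of its atom at the origin and of zero-mean distributions on two points $T_+>0$ and $-T_-<0$ of its support. Explicitly, the two points carry the probabilities $T_\mp/(T_++T_-)$, and the pair has the weight $(T_++T_-)\,dp(T_+)\,dp(-T_-)/\langle\max(T,0)\rangle$. The disk is convex and contains the origin, so it suffices to check one pair. With $T_\pm=\tan\delta_\pm$ we get
\begin{equation}
Z=\frac{3T_+T_-}{(1-iT_+)(1+iT_-)}=3\sin\delta_+\sin\delta_-\;e^{i(\delta_+-\delta_-)} .\label{pair}
\end{equation}
Now $\cos(\delta_++\delta_-)\ge\cos\Theta\ge\cos\Theta\cos(\delta_+-\delta_-)$, and therefore
\[
|Z|=\tfrac32\big[\cos(\delta_+-\delta_-)-\cos(\delta_++\delta_-)\big]\le\sigma\cos(\delta_+-\delta_-).
\]
This says that $|Z|^2\le\sigma\re Z$, which is (\ref{disk}).

The triangle inequality now gives $|Z-\frac12(1-\lambda)|\le\frac12\sigma+\frac12|\sigma-1+\lambda|$. We also have $\kappa_-\le K_{11}\le\lambda+\sigma$. From (\ref{K}) we conclude that, for $\Theta\le\pi/2$,
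\begin{equation}
\min\{\lambda,\;1-\sigma\}\;\le\;\kappa_-\;\le\;\min\Big\{\lambda+\sigma,\;\frac{1+\lambda}2\Big\}.\label{bounds}
\end{equation}

Suppose that $d>3M$ and $\cos\Theta>1/3$. By (\ref{speed}) the circle is a time-like orbit with $v^2<1/3$, so $\lambda>0$. Since also $\sigma<1$, the orbit is stable by (\ref{bounds}).

Conversely, suppose that $d\le3M$, and place the whole mass at the nearest point of the segment. Then either the circle is not a time-like orbit, or $v^2=M/d\ge1/3$ and $K_{11}=\lambda\le0$. Suppose instead that $\cos\Theta\le1/3$, and divide the mass between the two ends of the segment in proportion to their squared distances from the circle. Then $\delta=\pm\Theta/2$, and (\ref{angles}) gives $Z=\sigma\ge1$. Thus $K_{22}\le0$ if the circle is an orbit. This proves our main result.

\begin{result}\label{main}
A circle is a stable time-like orbit, with the charge given by (\ref{orbit}), for every positive distribution of the mass $M$ on the segment if and only if
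\[
d>3M\qquad\text{and}\qquad\Theta<\arccos\tfrac13 .
\]
\end{result}

Let $\varrho=(r^2+z^2)^{1/2}$. For $\varrho>a$ we have $d\ge\varrho-a$ and $\cos\Theta\ge(\varrho^2-a^2)/(\varrho^2+a^2)$, with equality on the axis and on the equator, respectively. Hence all circles with
\begin{equation}
\varrho>\max\{3M+a,\ \sqrt2\,a\}\label{ball}
\end{equation}
are stable orbits, and no smaller radius serves for all sources. Along a meridian of any such sphere, $\tan\alpha=(z-\bar z)/r$ runs from $-\infty$ to $\infty$. By (\ref{orbit}), the sphere then carries a stable orbit for every value of $q$.

Two further consequences follow. First, if $\sigma<1$ and $v^2=1/3$, then $\det K=\re Z-|Z|^2\ge(1-\sigma)\re Z$, which is positive unless $\mu$ is a point mass. Thus one marginally stable orbit with $v^2\le1/3$ and $\cos\Theta>1/3$ forces the source to be a single extreme Reissner-Nordstr\"om black hole. Second, light rings have $\lambda=-1/2$. By (\ref{bounds}), a stable light ring must then have $\Theta>\arccos(2/3)$, whatever the number of black holes.

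As a check, Ref.~\cite{NI2} finds a marginal light ring at $(r,z)=(2\sqrt2/3,1/6)$ for the masses $1$ and $4\sqrt3/9$ placed at $z=\pm1/2$. There $T_+=1/\sqrt2$ and $T_-=1/\sqrt8$. Equation (\ref{pair}) gives $Z=(5+i\sqrt2)/9$, and (\ref{K}) gives $\kappa_-=0$, as it should.

\section{Rings, disks, electric and non-extreme sources}
\label{sec:other}

Let now $u(\mathbf x)=\int d\mu(\mathbf y)/|\mathbf x-\mathbf y|$, where $\mu$ is any positive axially symmetric measure of mass $M$ in the ball $|\mathbf y|\le a$. For such sources $\re Z$ can be negative, which works against stability. We show that far enough away this effect is outweighed by the decrease of $u$ caused by spreading the mass.

Take a point $\mathbf x$ on a circle with $\varrho>3M+a$ and $\varrho\ge25a$, and choose the unit of length so that $\varrho=1$. Put $w=y_3+iy_1$. By Laplace's integral for the Legendre polynomials, the azimuthal mean of $w^l$ is $|\mathbf y|^lP_l(y_3/|\mathbf y|)$. Comparing multipole expansions, we see that (\ref{source}) holds outside the ball with this complex $w$. The identities (\ref{mean})--(\ref{ustar}) and (\ref{moments}) are algebraic and remain valid. Their integrals are real by the symmetry $y_1\to-y_1$.

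With $z=\cos\vartheta$ we have $R^2=(1-we^{i\vartheta})(1-we^{-i\vartheta})$, and the binomial series gives $|R^{-n}-1|\le(1-a)^{-n}-1$. Since $a\le1/25$,
\[
|R^{-3}-1|\le\tfrac17,\qquad |R|^{-5}\le\tfrac54,\qquad I\ge\tfrac67M .
\]
Let $w_0=M^{-1}\int w\,d\mu$ and $V=M^{-1}\int|w-w_0|^2d\mu\le a^2$. From $I(\bar z-w_0)=\int(w-w_0)(R^{-3}-1)\,d\mu$ we get $|\bar z-w_0|\le\sqrt V/6$. Therefore
\[
\int|\xi|^2d\mu\le\frac{37}{36}MV,\qquad \frac{|\xi|}D\le\frac{13a/6}{1-7a/6}\le\frac1{11}.
\]
Inserting these estimates in (\ref{ustar}) and (\ref{moments}), and using $M<1/3$, we obtain
\begin{equation}
|u-u_*|\le\tfrac25V,\qquad|\re Z|\le5\ca^2V,\qquad|\im Z|\le\tfrac12\ca^3V .\label{loss}
\end{equation}

On the other hand, $|\mathbf y|\le a$ implies $|\mathbf x-\mathbf y|^2-(1-a)^2\ge|\mathbf y-a\mathbf x|^2/a$, and hence
\[
1-\frac{1-a}{|\mathbf x-\mathbf y|}\ge\frac{|\mathbf y-a\mathbf x|^2}{2a(1+a)}\ge12\,|\mathbf y-a\mathbf x|^2 .
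\]
The mean of $|\mathbf y-a\mathbf x|^2$ with respect to $\mu/M$ is at least $V$. Averaging and using $3M<1-a$, we find $1-3u>12V$. Consequently $H<4/3$ and
\[
H(1-4\chi)=1-3u+4(u-u_*)>10V .
\]
Thus $0<\chi<1/4$, the circle is a time-like orbit, and $\lambda>\frac{45}8\ca^2V$ by (\ref{lambda}). Together with (\ref{loss}) this gives $K_{11}>\frac12\ca^2V$, $K_{22}>\frac12$ and $K_{12}^2\le\frac14\ca^2V$, so that $K$ is positive definite. A point mass at $z=a$ shows that the radius $3M+a$ cannot be lowered. We have proved the following.

\begin{result}\label{general}
For every positive axially symmetric source of mass $M$ in a ball of radius $a$, all circles with $\varrho>\max\{3M+a,\,25a\}$ are stable time-like orbits. For $a\le M/8$ this radius equals $3M+a$ and is optimal.
\end{result}

The constant $25$ has not been optimized, and the optimal radius for $a>M/8$ remains open.

Consider next the electric version of (\ref{metric}) with the collinear source (\ref{source}). Let the particle have the specific charge $\epsilon<1$, counted positive when the source repels it. Equation (\ref{ham}) then holds with $q=0$ and $P=H\sqrt{\gamma^2-1}$, where $\gamma=EH+\epsilon$ is the Lorentz factor and $E>0$ is a constant. From $P/P'=u_*\le u$ and by direct differentiation,
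\[
F(\gamma)\equiv\frac{\gamma^2-1}{\gamma(\gamma-\epsilon)}\le u,\qquad
P''=\frac{E\,(2\gamma^3-3\gamma+\epsilon)}{(\gamma^2-1)^{3/2}} .
\]
The cubic has a single root $\gamma_0>1$, at which $F=F_0\equiv1/(2\gamma_0^2)$. The condition $F(\gamma)<F_0$ reads $(1-F_0)\gamma^2+\epsilon F_0\gamma-1<0$. It is equivalent to $\gamma<\gamma_0$, and so to $\lambda>0$. By (\ref{bounds}), \emph{every circular orbit with $d>2\gamma_0^2M$ and $\cos\Theta>1/3$ is stable}. A point source has a marginal orbit at the distance $2\gamma_0^2M$, so this constant is optimal. The point-source case itself is treated in Ref.~\cite{PQR}.

Finally, consider the magnetic version of Weyl's class of solutions \cite{Weyl}. For $0<\nu\le1$ its metric is
\[
dS^2=-H^{-2}dt^2+H^2\big[e^{2k}(dr^2+dz^2)+r^2d\varphi^2\big],\qquad H=\cosh\nu u+\nu^{-1}\sinh\nu u,
\]
where $k_{,r}=\nu^2r(u_{,r}^2-u_{,z}^2)$ and $k_{,z}=2\nu^2ru_{,r}u_{,z}$, and its magnetic potential is $\sqrt{1-\nu^2}\,A_\varphi$. We again take $u$ from (\ref{source}). Disjoint rods of density $1/(2\nu)$ describe any number of non-extreme black holes held apart by struts.

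The function $k$ only multiplies the kinetic term of (\ref{ham}) by $e^{-2k}$, so stability is still decided by the matrix (\ref{K}). Put $h=H'/H$. Equation (\ref{eq}) gives $v^2/(1+v^2)=hu_*$, and $H''=\nu^2H$ gives
\[
\lambda=\ca^2f(u_*,u),\qquad f(u_*,u)=(1-hu_*)(1-4hu_*)-\nu^2u_*/h .
\]
Here $h\ge\nu$, $h'=\nu^2-h^2\le0$ and $(hu)'\ge h(1-hu)$. The range $hu\le1/2$ is therefore an interval, on which $hu$ and $u/h$ increase and $f(u,u)$ strictly decreases. In it $f(u,u)$ has exactly one zero $u_\nu$, and $hu<1/4$ there. For $u<u_\nu$, the inequality $u_*\le u$ implies $hu_*<1/4$ and $f(u_*,u)\ge f(u,u)>0$. For a point source $u_*=u$. Both halves of the proof of Result~\ref{main} therefore carry over.

\begin{result}\label{weyl}
For $0<\nu<1$, Result~\ref{main} holds in Weyl's class with $3M$ replaced by $M/u_\nu$. In vacuum $(\nu=1)$ one has $f(u,u)=1-6u+4u^2$, and every circular geodesic with $d>(3+\sqrt5)M$ and $\cos\Theta>1/3$ is stable.
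\end{result}

As a check, the Schwarzschild rod at $r=\sqrt{24}\,M$, $z=0$, has $u_*=1/5$, $\lambda=-1/25$ and $Z=1/25$. Thus $K_{11}=0$, which is the familiar marginal orbit of areal radius $6M$.

\section{Bounds on the perihelion advance in a magnetized conformastatic space-time}
\label{sec:peri}

We return to the solution (\ref{metric})--(\ref{field}). By (\ref{lin}), a small oscillation about a stable circular orbit is a superposition of two normal modes. In each cycle their turning points advance by
\begin{equation}
\delta\varphi_\pm=2\pi\big(\kappa_\pm^{-1/2}-1\big),\label{advance}
\end{equation}
with $\kappa_\pm$ given by (\ref{K}) for any harmonic function. For a neutral orbit in a mirror plane, these two angles are the shifts of the perihelion and of the node.

For a point source we have $Z=0$ and $v^2=M/\varrho$. Then $\delta\varphi_+=0$, and the perihelion of the conical motion of Refs.~\cite{GK,Russo} advances by
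\[
\delta\varphi_-=2\pi\left[\sqrt{\frac{(\varrho+M)^2+q^2M(\varrho-M)}{\varrho\,(\varrho-3M)}}-1\right]
=\frac{(5+q^2)\pi M}{\varrho}+O(\varrho^{-2}).
\]
At $q=0$ this agrees with the value $5\pi M/\varrho$ of Ref.~\cite{GCQ}.

For other sources we combine (\ref{advance}) with the results above. The sum rule of Result~\ref{local} and the convexity of $\kappa^{-1/2}$ give the first of the following inequalities, and (\ref{bounds}) gives the second.

\begin{result}\label{perihelion}
Let $\lambda(v,q)$ be given by (\ref{lambda}). For every harmonic function and every stable circular orbit,
\[
\frac{\delta\varphi_++\delta\varphi_-}{2}\ \ge\ 2\pi\left(\sqrt{\frac{2}{1+\lambda}}-1\right)>0 .
\]
For every positive collinear source and every circular orbit with $v^2<1/3$ and $\cos\Theta>1/3$,
\[
\max\left\{\frac1{\sqrt{\lambda+\sigma}},\sqrt{\frac2{1+\lambda}}\right\}
\ \le\ 1+\frac{\delta\varphi_-}{2\pi}\ \le\
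\max\left\{\frac1{\sqrt\lambda},\sqrt{\frac{2}{3\cos\Theta-1}}\right\}.
\]
\end{result}

All three bounds are attained, already by neutral particles. Take an orbit in the mirror plane of two equal masses placed at $z=\pm b$, with $0\le b\le a$. The eigenvalues of $K$ are $\lambda+Z$ and $1-Z$, and $Z=3\sin^2\delta$ runs through $[0,\sigma]$ as $b$ varies. For each $b$, any speed with $v^2<1/3$ is reached by adjusting the mass, because $\chi=u\cos^2\delta/(1+u)$. The choices $Z=0$, $Z=\sigma$ and, when it lies in this interval, $Z=(1-\lambda)/2$ give the cases of equality.

In particular, no harmonic function can make both modes precess backwards. Moreover, whenever $\sigma\le1-\lambda$, no positive collinear source produces a larger advance than a single extreme black hole does at the same speed and charge. This condition holds for all sufficiently distant orbits, since $\sigma=O(a^2/\varrho^2)$ while $1-\lambda\ge5\chi-4\chi^2\sim5M/\varrho$.

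\end{document}
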